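\documentclass[onecolumn,preprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Spectrum of spin-0 particles inside the light cylinder of a rotating
frame in the cosmic string space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spin-0 particle in a frame that rotates around a cosmic string,
with a hard wall on the light cylinder. Coulomb-type vector and scalar
potentials and the Klein--Gordon oscillator are allowed to act together. For
every angular velocity and all quantum numbers, we prove that the radial
action of the $N$-th level lies between $(N+1/5)\pi$ and $(N+1)\pi$. For slow
rotation we classify all the low-lying levels and show that the known
formulas describe only a part of them. The spectrum of an oscillator of mass
$m$ and frequency $\Omega$ tends to the known discrete levels together with
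the half-line $[C\sqrt{m\Omega},\infty)$, where $C=2.346\ldots$ is fixed by
the first zero of the Airy function. Below a critical frequency
$\Omega_c\approx0.665\,m$ the ground state lies at the wall for all
sufficiently slow rotations. We also prove that the number of levels per unit
length of the string grows as the fifth power of the energy, and we find the
coefficient.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field in a curved space-time is built from its single-particle
modes \cite{birrell}. The lowest modes decide whether the vacuum is stable,
and the distribution of the high ones governs the thermal properties. Both
questions concern the spectrum as a whole, so they require estimates that are
uniform in the quantum numbers.

The cosmic string \cite{vilenkin} is a convenient background for such
questions, since its exterior is a cone and the wave equation separates. In a
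frame that rotates around the string with angular velocity $\omega$, the
observers reach the speed of light at $r_0=1/\alpha\omega$, where $\alpha$ is
the parameter of the cone. A widely used model places a hard wall on this
light cylinder \cite{bakke,mota,castro,santos17,vitoria}.

Santos and Barros \cite{santos} studied this model for the Klein--Gordon
equation with Coulomb-type potentials and, separately, for the Klein--Gordon
oscillator. They obtained both spectra for $\alpha\omega\ll1$ by moving the
wall to infinity. For the oscillator with a finite wall they gave an
approximation based on an expansion at fixed angular momentum. Later works
added further interactions, and either moved the wall to infinity or treated
it numerically \cite{cuzinatto,baradaran}. Conditions for Coulomb bound states
in the unbounded cone were discussed in \cite{neto}. Rigorous expansions are
known for a confined oscillator at large radial number \cite{helffer}, and
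for Bohr--Sommerfeld rules in the semiclassical limit \cite{dong}.

A rotating wall also supports states of large angular momentum. The work
closest to ours on this point is that of Voskresensky
\cite{vosk1,vosk2}, who considered a scalar field with constant potentials in
a flat rotating vessel. From the asymptotics of the first Bessel zero, he
found that for $\omega r_0=1$ the lowest level has angular momentum of order
$(mr_0)^{3/2}$ and energy of order $\sqrt{m/r_0}$. That scaling, and the case
$N=0$ of our Eq.~(\ref{edge}) for constant potentials, are due to him.

In this paper we keep the wall at $r_0$ and treat the interactions of
\cite{santos} simultaneously. We obtain three results that, to our knowledge,
are new. The first is a classification of all the low-lying levels for slow
rotation, with error terms. It shows that the limit $\omega\to0$ is singular:
the oscillator acquires a continuum, Eq.~(\ref{limitset}), and its ground
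state changes character at a critical frequency, Eq.~(\ref{critical}). The
second is an enclosure of every level, Eq.~(\ref{enclosure}), which needs no
small parameter. The third is the law for the number of levels,
Eqs.~(\ref{count2}) and (\ref{count3}), whose exponents exceed the usual ones.

Section II introduces the rotating frame. In Section III we construct the
levels and compare them with the zeros of Bessel functions. Section IV
treats the limit $\alpha\omega\ll1$ and then arbitrary $\alpha\omega$, and
Section V contains the conclusions. We set $c=G=\hbar=1$.

\section{The rotating frame and the light cylinder}

Outside a straight string of linear density $\mu$, the line element is
$-dt^2+dr^2+\alpha^2r^2d\phi'^2+dz^2$, with $\alpha=1-4\mu\in(0,1]$. The
substitution $\phi'=\phi+\omega t$, with $\omega>0$, gives
\begin{equation}
ds^2=-dt^2+dr^2+\alpha^2r^2(d\phi+\omega\,dt)^2+dz^2 .
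\end{equation}
Then $\sqrt{-g}=\alpha r$, and the inverse metric is
\begin{equation}
g^{ab}\partial_a\otimes\partial_b=-(\partial_t-\omega\partial_\phi)^2
+\partial_r^2+\frac{\partial_\phi^2}{\alpha^2r^2}+\partial_z^2 .
\end{equation}
The vector $\partial_t$ is timelike for $r<r_0=1/\alpha\omega$ and null at
$r=r_0$. As in \cite{santos}, we work in $0<r<r_0$ and impose $\psi=0$ at
$r_0$.

\section{Spin-0 equation with Coulomb-type potentials and oscillator coupling}

We take a vector potential $A_0=\kappa/r$, a scalar potential $\eta/r$, and
the oscillator coupling \cite{bruce} with the sign convention of
\cite{santos}:
\begin{equation}
\frac{1}{\sqrt{-g}}(D_a+m\Omega X_a)
\left[\sqrt{-g}\,g^{ab}(D_b-m\Omega X_b)\psi\right]
=\left(m+\frac{\eta}{r}\right)^2\psi .
\end{equation}
Here $D_a=\partial_a-ieA_a$, $X_a dx^a=r\,dr$, $m>0$ and $\Omega\ge0$. We put
$q=e\kappa$ and assume, as in \cite{santos}, that $q^2<\eta^2$ or
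$q=\eta=0$. The two systems of that paper are the cases $\Omega=0$ and
$q=\eta=0$.

Let $\psi=e^{-i\varepsilon t+il\phi+ipz}R(r)$ with integer $l$, and define
\begin{gather}
\nu=l/\alpha,\qquad E=\varepsilon+\omega l=\varepsilon+\nu/r_0,\qquad
\lambda=m\Omega,\qquad M^2=m^2+p^2+2\lambda,\notag\\
\beta=\sqrt{\nu^2+\eta^2-q^2},\qquad \gamma=m\eta-qE,\\
w(r)=\sqrt{(mr+\eta)^2+(p^2+2\lambda)r^2+\lambda^2r^4}.\notag
\end{gather}
With $\Delta_r=r^{-1}\partial_r r\partial_r$, the radial equation is
$H(E)R=0$, where
\begin{align}
H(E)&=-\Delta_r-Q(r)/r^2,\label{H}\\
Q(r)&=(Er+q)^2-\nu^2-w^2=-\beta^2-2\gamma r+(E^2-M^2)r^2-\lambda^2r^4 .
\label{Q}
\end{align}
We regard $H(E)$ as the Friedrichs operator in $L^2((0,r_0),r\,dr)$. This
selects the regular solution $R\sim r^\beta$ and the condition $R(r_0)=0$.
The term $1/r$ is infinitesimally form-bounded with respect to $-\Delta_r$.
Hence $H(E)$ has discrete spectrum for real $E$, and its form domain does not
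depend on $E$.

\subsection{Particle and antiparticle levels}

The energy enters $H(E)$ quadratically, and we use Duffin's variational
argument for overdamped systems \cite{duffin}. Let $\theta=q/\eta$, with
$\theta=0$ if $\eta=0$, and let $E_0=\theta m$. Since
$E_0r+q=\theta(mr+\eta)$ and $|\theta|<1$, we have $Q\le0$ at $E=E_0$.
Therefore $H(E_0)\ge-\Delta_r>0$. For $\delta=E-E_0$,
\begin{equation}
H(E)=H(E_0)-2\delta\,(E_0+q/r)-\delta^2 .
\label{pencil}
\end{equation}
If $H(E)R=0$, then $\langle R,H(E)R\rangle=0$ is a quadratic equation for
$\delta$ with real roots of opposite signs. All energies are thus real and
different from $E_0$.

For $\delta>0$, let $\chi_0(E)<\chi_1(E)<\cdots$ be the eigenvalues of
$H(E)/\delta$. They are continuous in $E$. They are positive for small
$\delta$, because $-\Delta_r$ dominates a positive multiple of $1+1/r$ on
$(0,r_0)$. Equation (\ref{pencil}) and the min-max principle give
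\begin{equation}
\chi_N(E')\le\chi_N(E)-(E'-E),\qquad E'>E>E_0 .
\label{slope}
\end{equation}
So each $\chi_N$ has exactly one zero $E_{N,l}$, and its eigenfunction has
$N$ nodes by Sturm's oscillation theorem. Moreover, $E_{N,l}$ increases with
$N$ and $|l|$ and decreases with $r_0$. The energies in the rotating frame are
\begin{equation}
\varepsilon_{N,l}=E_{N,l}-\omega l .
\end{equation}
The shift is $-\omega l$, and not $-\omega|l|$ as printed in two formulas of
\cite{santos}.

These are the particle levels: by (\ref{pencil}), their Klein--Gordon norm
$\langle R,(E+q/r)R\rangle$ equals
$\langle R,(H(E_0)/\delta+\delta)R\rangle/2>0$. The symmetry
$(E,q)\to(-E,-q)$ of (\ref{Q}) gives the remaining levels as
$-\varepsilon_{N,-l}(-q)$, so it suffices to study particles.

At a level, $Q$ must be positive somewhere in $(0,r_0)$, since otherwise
$H(E)>0$. For $E>E_0$ we also have $Er+q>\theta(mr+\eta)\ge-w$. Consequently
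\begin{equation}
Er+q>\sqrt{\nu^2+w(r)^2}\qquad\text{wherever }Q(r)>0 .
\label{allowed}
\end{equation}

\subsection{Fixed quantum numbers}

As $r_0\to\infty$, $\chi_N$ decreases to the corresponding min-max value on
the half-line, which also obeys (\ref{slope}). Hence $E_{N,l}$ decreases to
the zero $E^\infty_{N,l}$ of that function. For $\lambda>0$ the half-line
spectrum is discrete, and the argument above applies to it unchanged. If also
$q=\eta=0$, the eigenvalues of the plane oscillator give
\begin{equation}
E^\infty_{N,l}=\sqrt{m^2+p^2+2m\Omega\,(2N+2+|\nu|)} .
\label{oscinf}
\end{equation}

For $\lambda=0$, the min-max values of $H(E)$ on the half-line are those of
the plane Coulomb problem,
\begin{equation}
f(E)=M^2-E^2-\frac{\min(\gamma,0)^2}{\zeta},\qquad
\zeta=\left(N+\beta+\tfrac12\right)^2 .
\end{equation}
The function $f$ is concave. Also $f(E_0)>0$, because
$\gamma=m\eta(1-\theta^2)$ at $E_0$ and $\zeta>\eta^2(1-\theta^2)$. If
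$qM\le m\eta$, then $f(M)=0$, so $E^\infty_{N,l}=M$ and there is no bound
state (compare \cite{neto}). If $qM>m\eta$, then $f(M)<0$ and
\begin{equation}
E^\infty_{N,l}=\frac{qm\eta+\sqrt{\zeta\,[M^2(\zeta+q^2)-m^2\eta^2]}}
{\zeta+q^2} .
\label{coulinf}
\end{equation}
Equations (\ref{oscinf}) and (\ref{coulinf}) are the spectra of \cite{santos}.

Suppose that $\lambda>0$ or $qM>m\eta$. Then the first $N+1$ eigenfunctions
of $H(E^\infty_{N,l})$ on the half-line decay exponentially. Cutting them off
smoothly in $(r_0/2,r_0)$ and using them as trial functions, we get
$\chi_N(E^\infty_{N,l})=O(e^{-kr_0})$ for some $k>0$. By (\ref{slope}),
\begin{equation}
\varepsilon_{N,l}=E^\infty_{N,l}-\omega l+O(e^{-k/\alpha\omega}) .
\label{core}
\end{equation}
Thus the known formulas are very accurate at fixed $N$ and $l$. They cannot
be uniform in $l$: for example, $E^\infty_{N,l}-\omega l\to-\infty$ as
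$l\to\infty$, for every $\omega>0$.

\subsection{Comparison with Bessel zeros}

To control large $l$, we put $x=r/r_0$ and write (\ref{Q}) as
\begin{equation}
Q(r)=x^2Q(r_0)-(1-x^2)B(x),\qquad
B(x)=\beta^2+\frac{2\gamma r_0x}{1+x}-\lambda^2r_0^4x^2 .
\end{equation}
It follows that $r_0^2H(E)=-\Delta_x+B(x)(x^{-2}-1)-Q(r_0)$. On $(0,1)$ we
have $b_-^2\le B\le b_+^2$, where
\begin{equation}
b_+^2=\beta^2+|\gamma|r_0,\qquad b_-^2=\beta^2-|\gamma|r_0-\lambda^2r_0^4 .
\label{bpm}
\end{equation}
For a constant $b\ge0$, the eigenvalues of $-\Delta_x+b^2(x^{-2}-1)$ are
$F_N(b)=j_{b,N+1}^2-b^2$, where $j_{b,n}$ is the $n$-th positive zero of
$J_b$. By min-max, the $N$-th eigenvalue of $r_0^2H(E)$ lies between
$F_N(b_-)-Q(r_0)$ and $F_N(b_+)-Q(r_0)$. For every $E>E_0$ with $b_-^2>0$ we
therefore have
\begin{equation}
Q(r_0)\ge F_N(b_+)\ \Longrightarrow\ E_{N,l}\le E\ \Longrightarrow\
Q(r_0)\ge F_N(b_-),
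\label{criterion}
\end{equation}
and at the level itself
\begin{equation}
F_N(b_-)\le Q(r_0)\le F_N(b_+)\qquad(E=E_{N,l}).
\label{sandwich}
\end{equation}
In terms of $h=\varepsilon r_0+q$ and $P=w(r_0)$, the middle quantity is
\begin{equation}
Q(r_0)=2\nu h+h^2-P^2 .
\label{Qwall}
\end{equation}

Let $-a_0>-a_1>\cdots$ be the zeros of the Airy function $\Ai$, so that
$a_0=2.33810\ldots$ and $a_N\sim(3\pi N/2)^{2/3}$. Put $c_N=2^{-1/3}a_N$. Qu
and Wong \cite{quwong} proved that, for all $b>0$ and $N\ge0$,
\begin{equation}
0<j_{b,N+1}-b-c_Nb^{1/3}<\tfrac{3}{10}c_N^2b^{-1/3} .
\end{equation}
We shall use two consequences:
\begin{equation}
F_N(b)>2c_Nb^{4/3},\qquad
F_N(b)=2c_Nb^{4/3}+O(b^{2/3})\quad(b\to\infty,\ N\text{ fixed}).
\label{F}
\end{equation}

\section{Energy levels inside the light cylinder}

\subsection{Limit $\alpha\omega\ll1$}

We fix $\alpha$, $m$, $\Omega$, $\eta$, $q$ and $p$, and let $\omega\to0$.
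Then
\begin{equation}
P=\lambda r_0^2+O(1)\quad(\lambda>0),\qquad P=Mr_0+O(1)\quad(\lambda=0).
\end{equation}
In both cases $r_0=O(P)$ and $\sqrt P/r_0\to\sqrt\lambda$. We look for all
the levels in the window
\begin{equation}
\varepsilon\le K\sqrt P/r_0 ,
\label{window}
\end{equation}
where $K>0$ is any fixed number. For $\lambda>0$ this covers every bounded
range of energies. The constants below may depend on $K$ and on the fixed
parameters, but not on $\omega$.

Take such a level and a point $r=xr_0<r_0$ at which $Q>0$. By
(\ref{allowed}),
\begin{equation}
U+\nu x>\sqrt{\nu^2+w(r)^2},\qquad U=K\frac{\sqrt P}{r_0}\,r+|q| .
\label{dichotomy}
\end{equation}
Suppose first that $\nu\le0$ or $x\le1/2$. Then $\sqrt{\nu^2+w^2}<2U$. If
$\lambda>0$, we have $w\ge\lambda r^2$, while $U$ has bounded slope in $r$.
If $\lambda=0$, we have $w\ge mr-|\eta|$, while the slope of $U$ tends to
zero. In either case $r$ is bounded, and hence so is $\nu$. Thus $|l|\le l_*$
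for a constant $l_*$. We call these the core levels; they are the ones
treated in Sec.~III\,B.

Suppose now that $\nu>0$ and $x>1/2$. For small $\omega$ we have
$w(r)\ge P/5$ and $U=O(\sqrt P)$. Squaring (\ref{dichotomy}) gives
$P^2/25<U^2+2U\nu$, so that
\begin{equation}
y\equiv\nu/P^{3/2}\ge y_1
\label{ylow}
\end{equation}
for a constant $y_1>0$. Equation (\ref{dichotomy}) also gives
$1-x<U/\nu=O(1/P)$. The classically allowed region is then a thin layer at
the wall, and we call these the edge levels. No level in the window has an
intermediate angular momentum.

For an edge level, $-mr_0<Er_0\le\nu+K\sqrt P$, and so
$|\gamma|r_0=O(\nu)$. Also $\lambda^2r_0^4\le P^2=O(\nu^{4/3})$. Hence
\begin{equation}
b_\pm^2=\nu^2\left[1+O(\nu^{-2/3})\right].
\label{bnu}
\end{equation}
By (\ref{sandwich}), $Q(r_0)>0$, and (\ref{allowed}) at $r_0$ gives $h>0$.
Thus $h=O(\sqrt P)=O(\nu^{1/3})$. Equations (\ref{sandwich}), (\ref{Qwall})
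and (\ref{F}) now imply
\begin{equation}
2c_Nb_-^{4/3}<2\nu h+h^2=O(\nu\sqrt P),
\end{equation}
that is, $c_Ny^{1/3}=O(1)$. Together with (\ref{ylow}), this bounds both $N$
and $y$. We may then use the second relation in (\ref{F}), which turns
(\ref{sandwich}) into
\begin{equation}
2\nu h-P^2=2c_N\nu^{4/3}+O(\nu^{2/3}).
\end{equation}
Solving for $\varepsilon$, we arrive at the edge spectrum
\begin{equation}
\varepsilon_{N,l}=\alpha\omega\left[\sqrt P\,\Phi_N(y)-q+O(P^{-1/2})\right],
\qquad \Phi_N(y)=c_Ny^{1/3}+\frac{1}{2y}.
\label{edge}
\end{equation}

All these levels do occur. Let $N$ be bounded, let $y$ lie in a compact
subset of $(0,\infty)$, and choose the trial energy with $h=K'\sqrt P$. Then
$E>E_0$ for small $\omega$, and (\ref{bnu}) holds. We have
$Q(r_0)\ge(2yK'-1)P^2$ and $F_N(b_+)=[2c_Ny^{4/3}+o(1)]P^2$. For large $K'$,
the first implication in (\ref{criterion}) places the level in the window
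with $K=K'+1$. So (\ref{edge}) holds uniformly for such $N$ and $y$. The core
levels and the edge levels therefore make up the whole spectrum in
(\ref{window}).

The function $\Phi_N$ tends to infinity at both ends of $(0,\infty)$. Its
only minimum is $C_N=(4a_N/3)^{3/4}$, attained at $y=2/C_N$. We write
\begin{equation}
C=C_0=\left(\frac{4a_0}{3}\right)^{3/4}=2.346\ldots
\end{equation}
Consecutive values of $l$ differ by $1/(\alpha P^{3/2})$ in $y$. The lowest
edge level thus has $N=0$, $l\sim2\alpha P^{3/2}/C$, and energy
\begin{equation}
\varepsilon_{\rm edge}=
\begin{cases}
C\sqrt{m\Omega}-q\alpha\omega+O(\omega^2), & \Omega>0,\\[1mm]
C\sqrt{M\alpha\omega}-q\alpha\omega+O(\omega^{3/2}), & \Omega=0 .
\end{cases}
\label{edgemin}
\end{equation}
The core levels are at least $E^\infty_{0,0}-\omega l_*$, and
$\varepsilon_{0,0}\to E^\infty_{0,0}$. Taking $K>C$, we obtain for the ground
state
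\begin{equation}
\lim_{\omega\to0}\ \min_{N,l}\varepsilon_{N,l}
=\min\left\{E^\infty_{0,0},\ C\sqrt{m\Omega}\right\}.
\label{ground}
\end{equation}

Let us apply these results to $\Omega>0$. Only a bounded number of core
levels lie below a given energy, because $E^\infty_{N,l}\to\infty$ with $N$.
The edge levels, on the other hand, become dense. The set of limit points of
particle levels as $\omega\to0$ is therefore exactly
\begin{equation}
\left\{E^\infty_{N,l}:\ N\ge0,\ l\in\mathbb Z\right\}\ \cup\
\left[C\sqrt{m\Omega},\ \infty\right).
\label{limitset}
\end{equation}
Let $\mathcal N(\varepsilon,p)$ be the number of particle levels up to
$\varepsilon$. For fixed $\varepsilon>C\sqrt{m\Omega}$, counting the integers
$l$ in (\ref{edge}) gives
\begin{equation}
\mathcal N(\varepsilon,p)\sim\frac{(m\Omega)^{3/2}}{\alpha^2\omega^3}
\sum_{N\ge0}\left|\left\{y>0:\ \Phi_N(y)\le\varepsilon/\sqrt{m\Omega}
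\right\}\right| ,
\end{equation}
where the bars denote length and the sum has finitely many nonzero terms.
Above the threshold, the core levels are a fraction $O(\omega^3)$ of all the
levels.

The half-line in (\ref{limitset}) may be surprising, since the oscillator
potential at the wall diverges as $\omega\to0$. The reason is that this
potential acts there as a mass $P/r_0\approx m\Omega r_0$. The edge energy is
of the order of the square root of this mass divided by $r_0$, and $r_0$
cancels.

For the pure oscillator at $p=0$, Eq.~(\ref{oscinf}) gives
$E^\infty_{0,0}=\sqrt{m^2+4m\Omega}$. The two entries of (\ref{ground}) then
cross at
\begin{equation}
\Omega_c=\frac{m}{(4a_0/3)^{3/2}-4}\approx0.665\,m ,
\label{critical}
\end{equation}
which does not depend on $\alpha$. For $\Omega>\Omega_c$ and small $\omega$,
the ground state has $N=l=0$. For $0<\Omega<\Omega_c$ and small $\omega$, it
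lies at the wall and has $l\sim2(m\Omega)^{3/2}/(C\alpha^2\omega^3)$. As an
example, for the value $\Omega=0.1\,m$ used in the figures of \cite{santos},
the ground state energy tends to $0.74\,m$, whereas the level $N=l=0$ tends
to $1.18\,m$.

For the Coulomb-type potentials alone, the second line of (\ref{edgemin}) is
the ground state energy whenever $E^\infty_{0,0}>0$. This holds for both
signs of $q$ if $\eta>-1/2$, because then $f(0)>0$. In that case the gap
between the particle and antiparticle levels is
$2C\sqrt{M\alpha\omega}+O(\omega^{3/2})$, and it closes as $\omega\to0$.

\subsection{Arbitrary $\alpha\omega$: position of each level}

We now drop all assumptions on $\omega$, $N$ and $l$, and consider the radial
action
\begin{equation}
S(E)=\int_0^{r_0}\sqrt{\max(Q,0)}\ \frac{dr}{r}.
\end{equation}
It is continuous and vanishes at $E_0$. By (\ref{allowed}),
$\partial Q/\partial E=2r(Er+q)>0$ wherever $Q>0$. So for $E>E_0$ the action
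is strictly increasing once it is positive, and bounds on $S(E_{N,l})$ are
bounds on the energy.

We derive such bounds by Sturm comparison in the Liouville variable, a method
that goes back to Makai \cite{makai}. It has given sharp enclosures for
Bessel zeros \cite{hethcote,filonov}, which correspond to the case
$\lambda=q=\eta=0$ here. Let $s=\ln(r/r_0)$, and let a dot denote $d/ds$. The
radial equation is $\ddot R+QR=0$. From (\ref{Q}),
\begin{equation}
r^3\frac{d^2}{dr^2}\frac{Q}{r}=\ddot Q-3\dot Q+2Q
=-2\beta^2-6\lambda^2r^4\le0 .
\label{concave}
\end{equation}
Thus $Q/r$ is concave in $r$, and $Q>0$ on a single interval $(r_-,r_+)$,
where $r_+$ may be infinite.

Set $E=E_{N,l}$. If $\beta>0$, then $r_->0$, and $R$ and $\dot R$ are
positive on $(0,r_-]$ because $R\sim r^\beta$ and $Q\le0$ there. If
$\beta=0$, then $l=q=\eta=0$ and $r_-=0$, with $Q\sim(E^2-M^2)r^2$ and
$R=1+O(r^2)$. If $r_+<r_0$, then $R\dot R<0$ on $[r_+,r_0)$, because its
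derivative $\dot R^2-QR^2$ is positive and it vanishes at $r_0$. All the
nodes and extrema of $R$ in $(0,r_0)$ therefore lie in the allowed interval.

On $r_-<r<\min(r_+,r_0)$ we define
\begin{equation}
\xi=\int_{r_-}^r\sqrt Q\,\frac{dr}{r},\qquad W=Q^{1/4}R,\qquad
Z=Q^{-1/4}\dot R,\qquad g=\frac{\dot Q}{4Q^{3/2}} ,
\end{equation}
so that $0<\xi<S$. With a prime for $d/d\xi$, the radial equation becomes
$W'=gW+Z$, $Z'=-gZ-W$. Hence
\begin{equation}
W''+(1-g'-g^2)W=0,\qquad Z''+(1+g'-g^2)Z=0 .
\end{equation}
By (\ref{concave}),
\begin{equation}
g'-g^2\le g'+g^2=\frac{4Q\ddot Q-5\dot Q^2}{16Q^3}
\le-\frac{5\dot Q^2-12Q\dot Q+8Q^2}{16Q^3}<0 ,
\end{equation}
since the last quadratic form is positive definite.

So $W$ oscillates faster than $\sin\xi$, and every closed subinterval of
$(0,S)$ of length $\pi$ contains one of its zeros. As $W$ has exactly $N$
zeros in $(0,S)$, we obtain
\begin{equation}
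S\le(N+1)\pi .
\label{upper}
\end{equation}

In the same way $Z$ oscillates more slowly than $\sin\xi$, so its zeros are
more than $\pi$ apart. When $\beta=0$ we count $\xi=0$ as a zero of $Z$. The
comparison remains valid at this endpoint, because $Z$ and $Z'$ tend to zero
there. Now $Z$ has a zero before the first zero of $R$, and one between any
two consecutive zeros of $R$, the wall included. Its last zero $\xi_*$ in
$[0,S)$ thus satisfies
\begin{equation}
\xi_*\ge N\pi .
\label{last}
\end{equation}

It remains to bound $S-\xi_*$ from below. We first note that if $Q\ge0$ and
$\dot Q<0$ at some point, then $Q$ is concave in $s$ from that point on.
Indeed, $Q/r$ is decreasing there, and by concavity it keeps decreasing, so
$\dot Q<Q$ afterwards. While $Q\ge0$, Eq.~(\ref{concave}) gives
$\ddot Q\le3\dot Q$, which keeps $\dot Q$ and $\ddot Q$ negative. Once $Q<0$,
it gives $\ddot Q\le3\dot Q-2Q<Q<0$.

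Put $\tau=S-\xi$. At a point with $\dot Q<0$, we may bound $Q$ by its tangent
line, which yields $\tau\le2Q^{3/2}/(3|\dot Q|)$. Hence $-g\le1/(6\tau)$, and
this is trivially true where $\dot Q\ge0$. On $(\xi_*,S)$ the ratio
$\rho=-W/Z$ is positive and obeys $d\rho/d\tau=1+\rho^2-2g\rho$. Therefore
$Y=\tau^{-1/3}\rho$ satisfies
\begin{equation}
\frac{dY}{d\tau}\le\tau^{-1/3}+\tau^{1/3}Y^2 ,
\label{riccati}
\end{equation}
and $Y\to\infty$ as $\tau\to S-\xi_*$.

Equality holds in (\ref{riccati}) for the model problem $Q=-s$, $R=\Ai(s)$,
$s<0$. Its solution $Y_{\Ai}$ starts from
$Y_{\Ai}(0)=(3/2)^{1/3}\Ai(0)/|\Ai'(0)|$. It stays finite up to
\begin{equation}
\tau_*=\tfrac23(a')^{3/2}=0.685\ldots>\pi/5 ,
\end{equation}
where $-a'=-1.01879\ldots$ is the first zero of $\Ai'$.

We claim that $Y(0)\le Y_{\Ai}(0)$. If $r_0\le r_+$, then $\rho=O(\tau)$ and
$Y(0)=0$. If $r_+<r_0$, let $s_+$ correspond to $r_+$ and put
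$\sigma=-\dot Q(s_+)>0$. Then
\begin{equation}
Y(0)=-(3\sigma/2)^{1/3}\,R/\dot R\,\big|_{s_+} .
\end{equation}
Choose $R>0$ on $[s_+,0)$ and let $A(s)=\Ai(\sigma^{1/3}(s-s_+))$. By
concavity, $Q\le-\sigma(s-s_+)$ on this interval, so the Wronskian
$\dot RA-R\dot A$ is nondecreasing. It is negative at the wall, and therefore
also at $s_+$. Thus $\dot R/R<\dot A/A<0$ at $s_+$, which proves the claim.

By (\ref{riccati}),
$d(Y-Y_{\Ai})/d\tau\le\tau^{1/3}(Y+Y_{\Ai})(Y-Y_{\Ai})$. Gronwall's
inequality gives $Y\le Y_{\Ai}$ as long as both are finite, and so
$S-\xi_*\ge\tau_*$. Combining this with (\ref{upper}) and (\ref{last}), we
find that for all $\alpha\omega$, $N$, $l$ and $p$,
\begin{equation}
\left(N+\tfrac15\right)\pi<S(\varepsilon_{N,l}+\omega l)\le(N+1)\pi .
\label{enclosure}
\end{equation}
Each level is thereby confined to an explicit interval. At fixed $l$ and $p$,
the intervals for different $N$ are disjoint.

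For the two systems of \cite{santos} the action is elementary. Write
$Q=k_2u^2+2k_1u-\beta^2$ and $D=\sqrt{k_1^2+k_2\beta^2}$, and let
\begin{equation}
I=\sqrt Q-\beta\arccos\frac{\beta^2-k_1u}{uD}
+\frac{k_1}{\sqrt{-k_2}}\arccos\frac{k_1+k_2u}{D} ,
\end{equation}
evaluated at $r=\min(r_+,r_0)$. For $k_2>0$ the last term is replaced by
$(k_1/\sqrt{k_2})\operatorname{arcosh}[(k_1+k_2u)/D]$, and degenerate cases
are taken by continuity. One checks that $dI/du=\sqrt Q/u$ and that $I$
vanishes at $r_-$. For the Coulomb-type potentials, $S=I$ with $u=r$,
$k_2=E^2-M^2$ and $k_1=-\gamma$. For the oscillator, $S=I/2$ with $u=r^2$,
$k_2=-\lambda^2$ and $2k_1=E^2-M^2$.

Both approximations of \cite{santos} can be read from this action. When
$r_+<r_0$, the equation $S=(N+1/2)\pi$ gives (\ref{oscinf}) and
(\ref{coulinf}). Their finite-wall formula is $S=(N+3/4)\pi$, with $S$
replaced by $r_0\sqrt{E^2-M^2}-\pi|\nu|/2$. That replacement fails for
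$|l|\gg N$, whereas (\ref{enclosure}) has no such restriction.

\subsection{Arbitrary $\alpha\omega$: number of levels}

Finally we fix all the parameters, including $\omega$, and let
$\varepsilon\to\infty$, so that $h=\varepsilon r_0+q\to\infty$. We consider
$\mathcal N(\varepsilon,p)$ and the number of levels per unit length of the
string,
\begin{equation}
n(\varepsilon)=\int_{-\infty}^{\infty}\frac{dp}{2\pi}\,
\mathcal N(\varepsilon,p).
\end{equation}

Consider first a level below $\varepsilon$ with $\nu<h$. If $\nu<0$,
Eq.~(\ref{allowed}) gives $|\nu|<\varepsilon r_0+|q|$. So only $O(h)$ values
of $l$ occur, and for them $E_{N,l}$ and $\gamma$ are $O(h)$. Since
$Q\le2|\gamma|r+E^2r^2$, Eq.~(\ref{enclosure}) gives $N=O(h)$. The plane
Coulomb bound $-\Delta_r-2|\gamma|/r\ge-4\gamma^2$ gives
$H(E)\ge p^2-E^2-4\gamma^2$, so that $p=O(h)$. These levels contribute
$O(h^2)$ to $\mathcal N$ and $O(h^3)$ to $n$.

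For $\nu\ge h$ we apply (\ref{criterion}) at $E=\varepsilon+\omega l$. Now
$b_\pm^2=\nu^2+O(\nu)$, uniformly in $p$. In this subsection we use the
scaled variables $y=\nu/h^3$ and $v=pr_0/h^2$. At fixed $N$, and locally
uniformly in $y>0$ and $v$, Eqs.~(\ref{Qwall}) and (\ref{F}) give
\begin{equation}
h^{-4}Q(r_0)\to2y-v^2,\qquad h^{-4}F_N(b_\pm)\to2c_Ny^{4/3} .
\end{equation}
The necessary and the sufficient conditions in (\ref{criterion}) thus tend to
the same inequality,
\begin{equation}
v^2\le2y-2c_Ny^{4/3}.
\label{region}
\end{equation}

To sum over $N$ we need a uniform bound. For large $h$ we have
$b_-\ge\nu/2$ and $Q(r_0)\le3\nu h-p^2r_0^2$. By (\ref{criterion}) and
(\ref{F}), every level counted satisfies
$\frac34c_Ny^{4/3}+v^2\le3y$. Hence
\begin{equation}
0<y\le64\,c_N^{-3},\qquad v^2\le3y .
\end{equation}
This controls the region near $y=0$. It also shows that a given $N$
contributes $O(h^3c_N^{-3})$ to $\mathcal N$ and $O(h^5c_N^{-9/2})$ to $n$,
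uniformly in $N$. Both bounds are summable. By dominated convergence we may
replace the sum over $l$ by $\alpha h^3\int dy$ over the region
(\ref{region}), term by term in $N$.

At fixed $p$ we have $v\to0$, and the region is $0<y\le c_N^{-3}$. Thus
$\mathcal N\sim2\alpha h^3\sum_Na_N^{-3}$. This sum is a known value of the
Airy zeta function \cite{crandall}. Indeed, the Hadamard product of $\Ai$ and
the equation $\Ai''(s)=s\Ai(s)$ give
\begin{equation}
2\sum_{N\ge0}a_N^{-3}=(\ln\Ai)'''(0)
=1+2\left[\frac{\Ai'(0)}{\Ai(0)}\right]^3 ,
\end{equation}
where $\Ai'(0)/\Ai(0)=-3^{1/3}\Gamma(2/3)/\Gamma(1/3)$. We obtain
\begin{equation}
\mathcal N(\varepsilon,p)\sim
\left[1-6\,\frac{\Gamma(2/3)^3}{\Gamma(1/3)^3}\right]
\frac{\varepsilon^3}{\alpha^2\omega^3}.
\label{count2}
\end{equation}
For $n(\varepsilon)$ we need the area of (\ref{region}). With $y=(u/c_N)^3$,
it is
\begin{equation}
6\sqrt2\,c_N^{-9/2}\int_0^1u^{7/2}(1-u)^{1/2}du
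=\frac{21\pi}{32}\,a_N^{-9/2}.
\end{equation}
Multiplying by $\alpha h^5/(2\pi r_0)$ and summing over $N$, we find
\begin{equation}
n(\varepsilon)\sim\frac{21}{64}\Bigl(\sum_{N\ge0}a_N^{-9/2}\Bigr)
\frac{\varepsilon^5}{\alpha^3\omega^4}.
\label{count3}
\end{equation}

These laws do not depend on the mass or on the potentials. The Weyl law for a
stationary space-time with an everywhere timelike Killing field
\cite{strohmaier} has the exponents $2$ and $3$ in these dimensions. The
larger exponents found here come from the light cylinder, where $\partial_t$
is null. Anomalous exponents of a similar origin are known for elliptic
operators that degenerate at a boundary \cite{vulis}.

Equation (\ref{count3}) has a direct thermal consequence. For $q=0$ all the
particle levels are positive, because $E_0=0$ and $Q\le0$ at $E=\omega l$.
Their free energy per unit length at temperature $T$ is then finite, and as
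$T\to\infty$ it behaves as
\begin{equation}
-\int_0^\infty\frac{n(\varepsilon)\,d\varepsilon}{e^{\varepsilon/T}-1}
\sim-\frac{\pi^6}{24}\Bigl(\sum_{N\ge0}a_N^{-9/2}\Bigr)
\frac{T^6}{\alpha^3\omega^4}.
\end{equation}
The antiparticles contribute the same amount. The usual $T^4$ law is
therefore replaced by a $T^6$ law.

\section{Conclusions}

We have analyzed the spin-0 equation in a rotating frame around a cosmic
string with the wall kept on the light cylinder, and with the Coulomb-type
potentials and the oscillator present together. All the energies are real,
and each is enclosed by Eq.~(\ref{enclosure}) for any angular velocity.

For slow rotation, the bound-state formulas of \cite{santos} hold with an
exponentially small error at fixed quantum numbers. The other low-lying
levels are the edge levels (\ref{edge}). For the oscillator they fill a
half-line in the limit $\omega\to0$, and they contain the ground state when
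$\Omega<\Omega_c$. States at the wall also dominate the spectrum at high
energy, where they lead to the laws (\ref{count2}) and (\ref{count3}).

These results refer to a Dirichlet wall located exactly at $r_0$. For a wall
at a smaller radius the enclosure still holds, with that radius as the upper
limit in $S$, but the edge energies gain a term linear in $l$ and the
asymptotic laws change. We do not claim that the constants $1/5$ and $1$ in
(\ref{enclosure}) are optimal. We have also left aside the case
$q^2>\eta^2$, in which the lowest partial waves require an additional
condition on the string.

\end{document}
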